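\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\ep}{\epsilon}
\newcommand{\cK}{\mathcal{K}}
\begin{document}
\title{- Gravitational Waves -\\
The Tail Correction to the Peters--Mathews Formula at Arbitrary Eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Peters--Mathews formula gives the power radiated by an eccentric binary as an algebraic function of the eccentricity $e$. Its leading tail correction is governed by a series of Bessel functions $\varphi(e)$, which has long been believed to have no closed form. We first derive one contour integral for the moments of the quadrupole spectrum. It contains the Peters--Mathews formula as a residue, and it turns the tail losses of energy and angular momentum into single integrals of positive elementary functions. We then obtain the exact expansion about the parabolic limit, which contains a logarithm and converges for all $0<e<1$. Finally we prove that $\varphi$ satisfies no algebraic differential equation. More generally, the spectrum of any Newtonian multipole, summed over the harmonics $n$ with weight $(n/2)^s\ln^r(n/2)$, satisfies such an equation if and only if $r=0$ and $s$ is an even integer. The proofs for each section are given in a corresponding part of the appendix.
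\end{abstract}
\maketitle

\section{Introduction}
\label{Intro}
The orbital decay of binary pulsars is a precise test of the quadrupole formula. The prediction, reviewed by Dirkes \cite{Dirkes}, rests on the orbit-averaged fluxes of Peters and Mathews \cite{PM,Peters}, which are exact in the eccentricity. At relative order $c^{-3}$ the waves scatter off the curvature produced by the total mass. This tail effect introduces two new functions, $\varphi(e)$ for the energy \cite{BS} and $\tilde\varphi(e)$ for the angular momentum \cite{RS}. Both are infinite sums over harmonics, and they converge more and more slowly as $e\to1$. It is commonly stated that they have no closed form \cite{Arun,FEH,ME}, but we know of no proof.

Several descriptions of these sums are available. Forseth, Evans and Hopper \cite{FEH} and Munna and Evans \cite{ME} factor out the leading singularity and expand the rest in $e^2$. Loutrel and Yunes \cite{LY} replace the sums by integrals and obtain very accurate, optimally truncated asymptotic series in $1-e^2$. Such expansions were taken further by Trestini \cite{Trestini} and by Liu and Cao \cite{LC}. Porto \cite{Porto} relates bound tail sums to scattering data through an integral of the continued waveform over imaginary frequencies. Sums of the same type occur in synchrotron radiation, where Nikishov \cite{Nikishov} found double integrals and leading singularities for some of them; see also \cite{TLD}.

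In this article we replace the asymptotic descriptions by exact ones and settle the question of a closed form. In section \ref{Spectrum} we reduce the quadrupole spectrum to one family of sums. In section \ref{Losses} we evaluate this family as a single integral and obtain the tail contribution to the orbital decay. Section \ref{Parabolic} gives the convergent expansion about $e=1$. In section \ref{NoClosed} we determine which weighted sums obey an algebraic differential equation. We conclude in section \ref{Conclusion}, and all derivations are collected in appendix \ref{App}.

\section{The harmonic spectrum of a binary system}
\label{Spectrum}
Consider a Keplerian binary with total mass $m$, reduced mass $\mu=\eta m$, semi-major axis $a$ and eccentricity $0\le e<1$. Its average quadrupole luminosity is \cite{PM}
\begin{equation}
\label{PMformula}
\langle\mathcal P\rangle=\mathcal P_0\sum_{n\ge1}g_n(e)=\mathcal P_0\,\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}},\qquad \mathcal P_0=\frac{32}{5}\frac{\eta^2G^4m^5}{c^5a^5},
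\end{equation}
where $\mathcal P_0g_n$ is the power in the $n$-th harmonic. We write $\tilde g_n$ for the corresponding spectrum of angular momentum and define the moments
\begin{equation}
\label{moments}
F_s=\sum_{n\ge1}\Big(\frac n2\Big)^sg_n,\qquad \tilde F_s=\sum_{n\ge1}\Big(\frac n2\Big)^s\tilde g_n .
\end{equation}
The tail functions are $\varphi=F_1$ and $\tilde\varphi=\tilde F_1$. The tail adds $4\pi\gamma^{3/2}\mathcal P_0\,\varphi$ to the luminosity, where $\gamma=Gm/(ac^2)$ \cite{BS,Arun}. The higher integer moments give the leading logarithms of the post-Newtonian (PN) flux \cite{ME}. The derivative $\partial_sF_s$ at $s=2$ is the 3PN function $\chi(e)$ \cite{Arun}, and at $s=0$ it governs the conservative 4PN tail \cite{Trestini}.

Throughout we use the notation
\begin{equation}
\label{notation}
z=e^2,\qquad \ep=1-z,\qquad D=z\frac{d}{dz},\qquad Y_n=J_n(ne)^2,\qquad K_\sigma(z)=\sum_{n\ge1}n^\sigma Y_n .
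\end{equation}
Bessel's equation gives a recurrence which is equivalent to relations going back to Schott (see \cite{Nikishov}),
\begin{equation}
\label{rec}
D^3Y_n=n^2\,TY_n,\qquad D^3K_\sigma=TK_{\sigma+2},\qquad T=\ep D-\frac z2 .
\end{equation}
With its help both sets of moments can be expressed through $K_\sigma$ alone,
\begin{equation}
\label{FfromK}
\begin{split}
2^sF_s&=\frac23K_{s+2}+\Big[\frac1zD^3+\frac{\ep}{z^2}D^2(D-1)^2\Big]K_s,\\
2^s\tilde F_s&=\sqrt\ep\,\Big[\frac1zD+\frac{2\ep}{z^2}D(D-1)^2\Big]K_s .
\end{split}
\end{equation}
These relations are derived in the first part of appendix \ref{App}.

\section{Radiative losses at arbitrary eccentricity}
\label{Losses}
We introduce the two functions
\begin{equation}
\label{Gdef}
\lambda(u)=\frac{\sin^2u}{u^2},\qquad G_\sigma(x)={}_2F_1\Big(\frac{\sigma+1}2,\frac{\sigma+2}2;1;x\Big).
\end{equation}
Our first result is that, for ${\rm Re}\,\sigma>-1$,
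\begin{equation}
\label{master}
K_\sigma(z)=\frac{\Gamma(\sigma+1)}{2^{\sigma+1}\pi}\int_{\mathcal C}\frac{du}{(-iu)^{\sigma+1}}\,\big[G_\sigma\big(z\lambda(u)\big)-1\big].
\end{equation}
Here $\mathcal C$ runs along the real axis and passes above the origin on a sufficiently small semicircle, and powers take their principal values. The right-hand side continues $K_\sigma$ holomorphically to the $z$-plane cut along $[1,\infty)$.

For an integer $\sigma\ge0$, Euler's transformation shows that $G_\sigma$ is a polynomial divided by $(1-x)^{\sigma+1/2}$. In particular,
\begin{equation}
G_0=(1-x)^{-1/2},\qquad G_1=(1-x)^{-3/2},\qquad G_3=\big(1+\tfrac32x\big)(1-x)^{-7/2}.
\end{equation}
If $\sigma$ is even, the integrand of \eqref{master} is odd and only half a residue at $u=0$ survives. This gives the classical sums $K_0=(\ep^{-1/2}-1)/2$ and $K_2=z(4+z)/(16\ep^{7/2})$, and hence equation \eqref{PMformula}.

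If $\sigma$ is odd, the two halves of the real axis add. The tail functions then become
\begin{align}
\varphi(e)&=\frac1{4\pi}\int_0^\infty du\,\bigg[\frac{W(1)-W(\lambda)}{u^2}+\frac{G_3(z\lambda)-G_3(z)+\frac13u^2zG_3'(z)}{u^4}\bigg],\label{phi}\\
\tilde\varphi(e)&=\frac{\sqrt\ep}{4\pi}\int_0^\infty du\ \frac{\tilde W(1)-\tilde W(\lambda)}{u^2},\label{phit}
\end{align}
where $\lambda=\lambda(u)$ and
\begin{equation}
\label{W}
\begin{split}
W(\lambda)&=\frac{3\lambda\,(4+22z\lambda+9z^2\lambda^2)}{8\,(1-z\lambda)^{9/2}}+\frac{15\,\ep\lambda^2\,(8+40z\lambda+15z^2\lambda^2)}{16\,(1-z\lambda)^{11/2}},\\
\tilde W(\lambda)&=\frac{3\lambda}{2\,(1-z\lambda)^{5/2}}+\frac{15\,\ep\lambda^2\,(2+5z\lambda)}{4\,(1-z\lambda)^{9/2}} .
\end{split}
\end{equation}
These formulae are exact for $0\le e<1$. The integrands are elementary, bounded and positive, and no sum over harmonics remains. Expanding them gives $\varphi=1+\frac{2335}{192}e^2+\dots$ and $\tilde\varphi=1+\frac{209}{32}e^2+\dots$, in agreement with the known series \cite{ME}.

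The energy balance $\dot P/P=-\frac32\dot E/E$ gives the tail contribution to the decay of the orbital period $P$ \cite{BS},
\begin{equation}
\label{Pdot}
\Big(\frac{\dot P}{P}\Big)_{\rm tail}=-\frac{384\pi}{5}\,\frac{G^3\mu m^2}{c^5a^4}\,\gamma^{3/2}\,\varphi(e).
\end{equation}
By equation \eqref{phi} this rate is now a single quadrature at every eccentricity. The same holds for the tail part of the cumulative periastron shift $\dot Pt^2/(2P)$ after a time $t$. The second part of appendix \ref{App} contains the derivations.

\section{Radiative losses near the parabolic limit}
\label{Parabolic}
The behaviour at $e=1$ comes from the neighbourhood of $u=0$ in equation \eqref{master}. Define $v=u/\sqrt3+\dots$ by $1+v^2=1/\lambda(u)$, and define coefficients $M_j(\ep)$ by
\begin{equation}
\label{M}
\sum_{j\ge0}M_j(\ep)\,v^{2j}=\Big(\frac vu\Big)^{\sigma+1}\frac{du}{dv}\,(1+v^2)^{\sigma+\frac12}\ {}_2F_1\Big(\frac{1-\sigma}2,-\frac\sigma2;\frac12-\sigma;\frac{v^2+\ep}{1+v^2}\Big).
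\end{equation}
Let ${\rm Re}\,\sigma>-1$ and $q=(3\sigma+1)/2$, and suppose that neither $q$ nor $\sigma+\frac12$ is an integer. Our second result is the identity
\begin{equation}
\label{parab}
K_\sigma=\ep^{-q}A_\sigma(\ep)+R_\sigma(\ep),\qquad A_\sigma=\frac1{2\sqrt\pi}\sum_{j\ge0}\frac{\Gamma(q-j)}{\Gamma(1+\frac\sigma2-j)}\,M_j(\ep)\,(-\ep)^j,
\end{equation}
in which \emph{both $A_\sigma$ and $R_\sigma$ are holomorphic in the whole disc $|\ep|<1$}.

For odd $\sigma$ the number $q$ is an integer, and the limit of \eqref{parab} is
\begin{equation}
\label{parabodd}
K_\sigma=\frac1{2\sqrt\pi}\bigg[\sum_{j<q}\frac{(-1)^j(q-j-1)!\,M_j\,\ep^{j-q}}{\Gamma(1+\frac\sigma2-j)}-(-1)^q\ln\ep\sum_{j\ge q}\frac{M_j\,\ep^{j-q}}{(j-q)!\,\Gamma(1+\frac\sigma2-j)}\bigg]+\hat R_\sigma(\ep),
\end{equation}
with $\hat R_\sigma$ holomorphic in the same disc. For the tail functions this gives
\begin{align}
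\sqrt3\pi\,\varphi&=\frac{664}{9\ep^5}-\frac{496}{5\ep^4}+\frac{16991}{525\ep^3}-\frac{1577}{1050\ep^2}-\frac{17}{15400\,\ep}+L(\ep)\ln\ep+R(\ep),\label{phiexp}\\
\frac{\sqrt3\pi}{\sqrt\ep}\,\tilde\varphi&=\frac{24}{\ep^4}-\frac{103}{5\ep^3}+\frac{141}{70\ep^2}+\frac3{100\,\ep}+\tilde L(\ep)\ln\ep+\tilde R(\ep).\label{phitexp}
\end{align}
The functions $L,\tilde L,R,\tilde R$ are holomorphic for $|\ep|<1$. The Taylor coefficients of $L$ and $\tilde L$ are rational, and
\begin{equation}
L(0)=-\frac{71}{227500},\qquad \tilde L(0)=-\frac3{700}.
\end{equation}

The leading poles are accessible to the asymptotic methods of \cite{FEH,LY,LC}, and we claim no novelty for them. What is new is that \eqref{phiexp} and \eqref{phitexp} are identities whose series converge for every $0<e<1$. Since $L(0)\neq0$, no pure power series in $\ep$ can represent $\varphi$ beyond its five poles. The Taylor series in $z$ converges for $|z|<1$, so at every eccentricity there is a convergent expansion whose parameter is at most $1/2$.

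The logarithmic sums follow by differentiating \eqref{parab} with respect to $\sigma$. For even $s\ge0$,
\begin{equation}
\label{logsum}
\partial_sF_s=-\frac32F_s\ln\ep+\ep^{-(3s+7)/2}\,X_s(\ep)+Z_s(\ep),
\end{equation}
where $X_s$ and $Z_s$ are holomorphic for $|\ep|<1$. The first term was identified in \cite{FEH} for $s=2$ and in \cite{Trestini} for $s=0$. Equation \eqref{logsum} shows that it is the complete logarithmic part and that the remaining series converge. These statements are proved in the third part of appendix \ref{App}.

\section{The non-existence of a closed form}
\label{NoClosed}
A function is called \emph{differentially algebraic} if it satisfies a non-trivial polynomial relation with its variable and finitely many of its derivatives. This class is closed under arithmetic, composition, inversion, differentiation and integration. It also contains every solution of a non-trivial algebraic differential equation whose coefficients lie in the class \cite{Ostrowski,Rubel}. It therefore includes every finite expression built from elementary functions, elliptic integrals and functions, polylogarithms, and Bessel, hypergeometric and Heun functions with fixed parameters. The solution of Kepler's equation belongs to it as well.

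Our third result is the following. \emph{Let $h_n(e)$ be the energy spectrum of any Newtonian mass or current multipole of order $\ell\ge2$, with its mass-dependent prefactor removed, or let $h_n=\tilde g_n$. Let $s$ be real and let $r\ge0$ be an integer. Then}
\begin{equation}
\label{general}
F(e)=\sum_{n\ge1}\Big(\frac n2\Big)^s\ln^r\Big(\frac n2\Big)\,h_n(e)
\end{equation}
\emph{is differentially algebraic if and only if $r=0$ and $s$ is an even integer.}

In particular $\varphi$ and $\tilde\varphi$ have no closed form in the above sense. Neither have $\chi$, the conservative 4PN tail sum, the leading tails of the mass octupole and the current quadrupole, or any of the half-integer leading logarithms of \cite{ME}. Their Taylor coefficients therefore obey no linear recurrence with polynomial coefficients. Among the weights in \eqref{general}, only the even powers, which Parseval's theorem converts into time averages, can have a closed form.

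The obstruction lies outside the physical range of eccentricities. The function $\lambda(u)$ has one maximum in each interval $(j\pi,(j+1)\pi)$ with $j\ge1$. In equation \eqref{master} these maxima correspond to the points
\begin{equation}
\label{zj}
z_j=1+u_j^2,\qquad \tan u_j=u_j,\qquad j\pi<u_j<(j+1)\pi,
\end{equation}
which lie beyond the parabolic point $z_0=1$. A path of analytic continuation may pass each of them on either side, and these choices produce infinitely many linearly independent branches. No algebraic differential equation can be satisfied by all of them.

Excluding closed forms through singularities and monodromy is a classical strategy \cite{Khovanskii,FGS}. The argument needed here, which covers nonlinear equations, is given in the last part of appendix \ref{App}.

\section{Conclusion}
\label{Conclusion}
We have placed the Peters--Mathews formula and its tail correction within one integral, equation \eqref{master}. It gives the tail losses, and with them the correction to the orbital decay, as quadratures of elementary functions. It gives expansions about the parabolic limit that converge for all $0<e<1$. It also shows that the remaining integration cannot be carried out within the class of differentially algebraic functions.

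These results concern the exact dependence on eccentricity of known PN terms and do not add a new PN order. We have not reduced the Taylor coefficients of the regular parts $R$ and $\tilde R$ to known constants. The result of section \ref{NoClosed} does not exclude formulae involving functions such as $\Gamma(e)$, which are themselves not differentially algebraic. A natural next step is the tail of the 1PN mass quadrupole, where periastron precession changes the spectrum and our reduction does not apply directly.

\begin{appendix}
\section{Derivations}
\label{App}

\subsubsection{The harmonic spectrum of a binary system}
Kapteyn's inequality $|J_n(ne)|\le|e\exp(\sqrt\ep)/(1+\sqrt\ep)|^n$ \cite{Watson} shows that all our sums converge locally uniformly in a complex neighbourhood of $0\le e<1$. They may therefore be differentiated term by term. With $J=J_n(ne)$ and $J'=J_n'(ne)$, the spectra are (equations (2.18) and (2.23) of \cite{ME})
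\begin{equation}
\begin{split}
g_n&=\frac{n^2}2\Big[\frac{\ep+\frac13z^2+n^2\ep^3}{z^2}J^2-\frac{\ep(4-3z)}{e^3}\,nJJ'+\frac{\ep+n^2\ep^2}{z}J'^2\Big],\\
\tilde g_n&=\sqrt\ep\,\Big[-\frac{\ep(2-z)}{z^2}\,n^2J^2+\frac{2-z+2n^2\ep^2}{e^3}\,nJJ'-\frac{2\ep}{z}\,n^2J'^2\Big].
\end{split}
\end{equation}
Bessel's equation reads $4D^2J=n^2\ep J$. It implies
\begin{equation}
\label{bilinear}
e\,nJJ'=DY_n,\qquad z\,n^2J'^2=4(DJ)^2=2D^2Y_n-n^2\ep Y_n .
\end{equation}
Applying $D$ to the second relation and using $D[4(DJ)^2]=n^2\ep DY_n$ gives equation \eqref{rec}. Substitution of \eqref{bilinear} yields
\begin{equation}
\begin{split}
z^2g_n&=n^2\Big[\ep^2D^2-\frac{\ep(4-3z)}2D+\frac z2-\frac{z^2}3\Big]Y_n+\ep D^2Y_n,\\
z^2\tilde g_n/\sqrt\ep&=2\ep\,n^2TY_n-4\ep D^2Y_n+(2-z)DY_n .
\end{split}
\end{equation}
The operator in square brackets equals $(\ep D+3z-2)T+\frac23z^2$. Replacing $n^2TY_n$ by $D^3Y_n$ we obtain
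\begin{equation}
\label{gfromY}
g_n=\Big[\frac23n^2+\frac1zD^3+\frac\ep{z^2}D^2(D-1)^2\Big]Y_n,\qquad
\tilde g_n=\sqrt\ep\,\Big[\frac1zD+\frac{2\ep}{z^2}D(D-1)^2\Big]Y_n,
\end{equation}
and summation gives equation \eqref{FfromK}.

\subsubsection{Radiative losses at arbitrary eccentricity}
For real $u$ we have $0\le\lambda\le1$ and $\lambda\le u^{-2}$. The integral in \eqref{master} therefore converges and is holomorphic in the cut plane, so it suffices to compare Taylor coefficients at $z=0$. The classical series for the square of a Bessel function \cite{Watson} shows that the coefficient of $z^k$ in $K_\sigma$ is
\begin{equation}
\label{coef}
\frac1{4^k\,k!^2}\sum_{n=1}^k(-1)^{k-n}\binom{2k}{k-n}n^{2k+\sigma}.
\end{equation}
On the right-hand side we use
\begin{equation}
\Gamma(\sigma+1)\,[G_\sigma(x)-1]=\sum_{k\ge1}\frac{\Gamma(2k+\sigma+1)}{4^k\,k!^2}x^k,\qquad
\lambda^k=\frac{1}{4^k(-iu)^{2k}}\sum_{|n|\le k}(-1)^{k-n}\binom{2k}{k-n}\exp(-2inu).
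\end{equation}
We also need Laplace's integral, valid for ${\rm Re}\,\alpha>1$,
\begin{equation}
\label{laplace}
\frac1{2\pi}\int_{\mathcal C}du\,\frac{\exp(-itu)}{(-iu)^\alpha}=\begin{cases}t^{\alpha-1}/\Gamma(\alpha),&t>0,\\0,&t\le0.\end{cases}
\end{equation}
For small $|z|$ we may integrate term by term, with $\alpha=2k+\sigma+1$ and $t=2n$. The gamma functions cancel and only $n\ge1$ contributes. Since $2^{-\sigma}4^{-k}(2n)^{2k+\sigma}=n^{2k+\sigma}$, we recover \eqref{coef}. This proves equation \eqref{master}.

By \eqref{laplace} the integrals of $u^{-2}$ and $u^{-4}$ along $\mathcal C$ vanish. For $\sigma=1$ and $\sigma=3$ we may thus subtract the pole at the origin, using $\lambda=1-u^2/3+\mathcal O(u^4)$, and then shrink the semicircle. This gives
\begin{equation}
K_1=\frac1{2\pi}\int_0^\infty du\,\frac{G_1(z)-G_1(z\lambda)}{u^2},\qquad
K_3=\frac3{4\pi}\int_0^\infty du\,\frac{G_3(z\lambda)-G_3(z)+\frac13u^2zG_3'(z)}{u^4}.
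\end{equation}
On a function of $x=z\lambda$ the operator $D$ acts as $x\,d/dx$, and
\begin{equation}
\begin{aligned}
DG_1&=\frac{3x}{2(1-x)^{5/2}},&\qquad D(D-1)^2G_1&=\frac{15x^2(2+5x)}{8(1-x)^{9/2}},\\
D^3G_1&=\frac{3x(4+22x+9x^2)}{8(1-x)^{9/2}},& D^2(D-1)^2G_1&=\frac{15x^2(8+40x+15x^2)}{16(1-x)^{11/2}} .
\end{aligned}
\end{equation}
Inserting these expressions in \eqref{FfromK} gives equations \eqref{phi}--\eqref{W}.

The integrands are positive because $W$ and $\tilde W$ increase with $\lambda$, $G_3$ is increasing and convex, and $\lambda\ge1-u^2/3$. The check at order $e^2$ uses $\int_0^\infty du\,(1-\lambda^k)/u^2=\pi/3,\ 7\pi/15,\ 239\pi/420$ for $k=1,2,3$, together with $K_3=z/4+\dots$.

\subsubsection{Radiative losses near the parabolic limit}
We first show that the right-hand side of \eqref{M} is holomorphic for $|v|<1$ and $|\ep|<1$. As a function of $w=u^2$, $\lambda$ is entire of order $1/2$. Its critical values are $0$ and the numbers $1/z_j<1/\pi^2$ with $j\ge1$. By the Denjoy--Carleman--Ahlfors theorem, the number of finite asymptotic values of an entire function is at most twice its order \cite{Nevanlinna}. Hence $0$ is the only one.

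It follows that $\lambda$ is an unbranched covering over the half-plane ${\rm Re}\,\lambda>1/2$, which is the image of $|v|<1$ under $\lambda=1/(1+v^2)$. The inverse branch $w(v^2)$ with $w(0)=0$ is therefore holomorphic there, and it vanishes only at $v=0$. Thus $u/v$ is even, holomorphic and free of zeros for $|v|<1$. Moreover $x=z\lambda=(1-\ep)/(1+v^2)$ is a quotient of two numbers with positive real part. The hypergeometric argument $1-x$ in \eqref{M} therefore avoids the cut $[1,\infty)$, which proves the claim. Cauchy's inequality now gives
\begin{equation}
\label{Mbound}
|M_j(\ep)|\le C\,v_1^{-2j}
\end{equation}
for any $0<v_1<1$, with $C$ locally uniform in $\ep$ and $\sigma$.

Put $\rho=\sigma+\frac12$. Gauss's connection formula and the duplication formula give
\begin{equation}
\label{conn}
G_\sigma(x)=C_\sigma\,{}_2F_1\Big(\frac{\sigma+1}2,\frac{\sigma+2}2;1+\rho;1-x\Big)+\frac{2^\sigma\,\Gamma(\rho)}{\sqrt\pi\,\Gamma(\sigma+1)}\,(1-x)^{-\rho}\,{}_2F_1\Big(\frac{1-\sigma}2,-\frac\sigma2;1-\rho;1-x\Big),
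\end{equation}
with a constant $C_\sigma$. Fix $0<v_0<1$, take $0<\ep<v_0^2$, and split $\mathcal C$ at $u=\pm u(v_0)$. On the outer part $\lambda\le1/(1+v_0^2)$, so its contribution is holomorphic for $|\ep|<v_0^2$. On the inner part the same is true for the term $-1$ and for the first term of \eqref{conn}. What remains is
\begin{equation}
\frac{\Gamma(\rho)}{\sqrt\pi}\sum_{j\ge0}M_j(\ep)\,I_j,\qquad I_j=\frac1{2\pi}\int_{-v_0}^{v_0}\frac{v^{2j}\,dv}{(-iv)^{\sigma+1}(v^2+\ep)^\rho},
\end{equation}
where the path passes just above $v=0$.

Regard $\rho$ for a moment as an independent variable, with $q=\rho+\sigma/2$. For large ${\rm Re}\,\rho$ we write $I_j$ as the integral over the whole line minus the two tails. The former is Euler's beta integral, continued analytically in $\sigma$, and the latter are expanded in $\ep$. The result is
\begin{equation}
\label{Ij}
I_j=\frac{(-1)^j\,\Gamma(q-j)}{2\,\Gamma(\rho)\,\Gamma(1+\frac\sigma2-j)}\,\ep^{j-q}+\frac{\sin(\pi\sigma/2)}{2\pi}\sum_{k\ge0}\binom{-\rho}{k}\frac{\ep^k\,v_0^{2(j-k-q)}}{q+k-j}.
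\end{equation}
By analytic continuation in $\rho$ this holds whenever $q$ is not an integer.

The ratio of gamma functions in \eqref{Ij} grows at most like a power of $j$. By \eqref{Mbound} the first terms therefore sum to $\ep^{-q}A_\sigma$, with $A_\sigma$ holomorphic for $|\ep|<1$. In the second terms the denominators are bounded away from zero. Taking $v_1>v_0$, we see that the double series converges to a function holomorphic for $|\ep|<v_0^2$. Since $v_0<1$ is arbitrary, equation \eqref{parab} follows.

All estimates are locally uniform in $\sigma$ away from the excluded values, so $A_\sigma$ and $R_\sigma$ are holomorphic in $\sigma$ there. At an odd value of $\sigma$, the factors $\Gamma(q-j)$ with $j\ge q$ give $A_\sigma$ a simple pole, while $K_\sigma$ is regular. Averaging \eqref{parab} over a small circle about that value gives equation \eqref{parabodd}.

Even values $\sigma\ge0$ are not excluded. For them the residue evaluation shows that $K_\sigma$ is $\sqrt\ep$ times a rational function, plus a constant when $\sigma=0$. Hence $R_\sigma$ contributes nothing to $F_s$. Differentiating \eqref{parab} and \eqref{FfromK} then gives equation \eqref{logsum}.

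It remains to compute the coefficients. For $\sigma=1$ the hypergeometric factor in \eqref{M} equals one. With $t=u^2/3$ we have $v^2=t\,\Pi(t)$, where
\begin{equation}
\Pi(t)=1+\frac35t+\frac27t^2+\frac3{25}t^3+\frac{18}{385}t^4+\frac{1382}{79625}t^5+\dots .
\end{equation}
Lagrange inversion gives $\sqrt3\sum_jM_jv^{2j}=(1+v^2)^{3/2}\sum_jv^{2j}\,[t^j]\,\Pi^{1/2-j}$, where $[t^j]$ extracts a Taylor coefficient. Thus
\begin{equation}
\sqrt3\,(M_0,\dots,M_5)=\Big(1,\ \frac65,\ \frac6{35},\ -\frac4{175},\ \frac{342}{48125},\ -\frac{63684}{21896875}\Big).
\end{equation}
Up to a holomorphic function, equation \eqref{parabodd} becomes
\begin{equation}
\sqrt3\pi K_1=\frac1{\ep^2}-\frac3{5\ep}+\Big(\frac3{70}+\frac{3}{350}\ep+\frac{513}{154000}\ep^2+\frac{15921}{10010000}\ep^3+\dots\Big)\ln\ep ,
\end{equation}
whose leading pole agrees with \cite{Nikishov}. Differentiation gives the first four rows of Table \ref{Tab}.

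The last row follows from \eqref{rec} in the form $\ep\,dK_3/dz-K_3/2=z^{-1}D^3K_1$. To obtain it from the third row, one divides the coefficient of $\ep^{-p}$ by $p-\frac12$ and that of $\ln\ep$ by $-\frac12$. Combining the rows according to \eqref{FfromK} yields equations \eqref{phiexp} and \eqref{phitexp}. The same operations keep all coefficients of $L$ and $\tilde L$ rational.
\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c|c}
 &$\ep^{-5}$&$\ep^{-4}$&$\ep^{-3}$&$\ep^{-2}$&$\ep^{-1}$&$\ep^0\ln\ep$\\ \hline
$z^{-1}DK_1$&$0$&$0$&$2$&$-3/5$&$-3/70$&$-3/350$\\
$\ep z^{-2}D(D-1)^2K_1$&$0$&$24$&$-108/5$&$81/35$&$9/175$&$0$\\
$z^{-1}D^3K_1$&$24$&$-168/5$&$403/35$&$-96/175$&$21/11000$&$213/113750$\\
$\ep z^{-2}D^2(D-1)^2K_1$&$120$&$-792/5$&$351/7$&$-387/175$&$-513/77000$&$0$\\
$K_3$&$16/3$&$-48/5$&$806/175$&$-64/175$&$21/5500$&$-213/56875$
\end{tabular}
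\caption{\label{Tab}Singular coefficients at $\ep=0$ of the terms in equation \eqref{FfromK} for $s=1$, multiplied by $\sqrt3\pi$.}
\end{center}
\end{table}

\subsubsection{The non-existence of a closed form}
Fix $r$ and set
\begin{equation}
\cK_\sigma=\partial_\sigma^r\big(2^{-\sigma}K_\sigma\big)=\sum_{n\ge1}\Big(\frac n2\Big)^\sigma\ln^r\Big(\frac n2\Big)Y_n .
\end{equation}
Equation \eqref{rec} gives $D^3\cK_\sigma=4T\cK_{\sigma+2}$. Hence $\cK_\sigma$ is differentially algebraic if and only if $\cK_{\sigma+2}$ is. For $r=0$ and even $\sigma$ it is so, because $K_0$ is algebraic. Steps (i)--(iii) show that it is not in any other case, and for this we may assume $\sigma>0$. Steps (iv) and (v) transfer the result to the sum \eqref{general}.

\emph{(i) The branches of $\cK_\sigma$.} For ${\rm Re}\,\sigma>0$ the term $-1$ in \eqref{master} integrates to zero. We write $2^{-\sigma}K_\sigma=\sum_{j\ge0}H_j$, where $H_0$ comes from $|u|<\pi$ and, for $j\ge1$,
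\begin{equation}
H_j(z)=\kappa(\sigma)\int_{j\pi}^{(j+1)\pi}\frac{du}{u^{\sigma+1}}\,G_\sigma(z\lambda),\qquad \kappa(\sigma)=-\frac{\Gamma(\sigma+1)}{4^\sigma\pi}\sin\frac{\pi\sigma}2 .
\end{equation}
The maximum of $\lambda$ on the $j$-th interval is $1/z_j$. Therefore $H_j$ and $\sum_{k\ge j}H_k$ are holomorphic off $[z_j,\infty)$.

Let $z_*>z_j$ be real. The roots of $z_*\lambda(u)=1$ in the $j$-th interval are simple, and they differ from the end points and from $u=0$. When $z$ moves from $z_*$ into the upper half-plane, each root moves to the side where ${\rm Im}\,\lambda<0$. We indent the path to the opposite side and continue $G_\sigma$ along it. This extends $H_j$ from above to a full neighbourhood of $z_*$, and the same can be done from below. The two boundary values $H_j^\pm$, and with them
\begin{equation}
B_j=\partial_\sigma^r\big(H_j^+-H_j^-\big),
\end{equation}
are thus analytic on the whole ray $(z_j,\infty)$.

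Now continue $\cK_\sigma$ along the real axis to a point $z_*>1$ different from all $z_j$. Pass just above $z_j$ for $j$ in a chosen set $S$, and just below the other $z_j<z_*$. Each $H_j$ is affected only by the choice made at its own point $z_j$. The resulting branch is
\begin{equation}
\label{branches}
\cK^{S}=\cK^{\emptyset}+\sum_{j\in S}B_j .
\end{equation}

\emph{(ii) Linear independence of the discontinuities.} We claim that for each $N$, and all sufficiently large $j$, the functions $B_j,B_{2j},\dots,B_{Nj}$ are linearly independent.

Put $u=j\pi+t$ and $z=j^2\pi^2y$ with fixed $y>1$. As $j\to\infty$ we have $z\lambda\to y\sin^2t$, uniformly on fixed indented paths. Hence
\begin{equation}
H_j^+-H_j^-=\kappa(\sigma)\,(j\pi)^{-\sigma-1}\,[\beta(y)+o(1)],
\end{equation}
where $\beta$ is the discontinuity across $y>1$ of
\begin{equation}
\label{3F2}
\int_0^\pi dt\ G_\sigma(y\sin^2t)=\pi\ {}_3F_2\Big(\frac{\sigma+1}2,\frac{\sigma+2}2,\frac12;1,1;y\Big).
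\end{equation}
The convergence is uniform for $\sigma$ in a complex neighbourhood of its given value, so the $\sigma$-derivatives of the bracket stay bounded. Leibniz's rule then gives
\begin{equation}
\label{limit}
\frac{B_j(j^2\pi^2y)}{\nu_j}\to\beta(y),\qquad
\nu_j=(j\pi)^{-\sigma-1}\times\begin{cases}\kappa(\sigma)\,(-\ln j\pi)^r,&\sigma\text{ not an even integer},\\ r\,\kappa'(\sigma)\,(-\ln j\pi)^{r-1},&\sigma\text{ even and }r\ge1.\end{cases}
\end{equation}
In both cases $\nu_j\ne0$, since the zeros of $\kappa$ are simple.

With $\theta=y\,d/dy$, the function $\beta$ solves the hypergeometric equation
\begin{equation}
\label{ode}
\theta^3\beta=y\,\Big(\theta+\frac{\sigma+1}2\Big)\Big(\theta+\frac{\sigma+2}2\Big)\Big(\theta+\frac12\Big)\beta ,
\end{equation}
whose singular points $0$, $1$ and $\infty$ are regular. Suppose that $\beta$ vanished identically. Then \eqref{3F2} would be single-valued, hence rational, with no finite pole other than $y=1$. For large $k$ its Taylor coefficients would be the values of a non-zero polynomial $b(k)$, with
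\begin{equation}
\frac{b(k+1)}{b(k)}=\frac{(k+\frac{\sigma+1}2)(k+\frac{\sigma+2}2)(k+\frac12)}{(k+1)^3}.
\end{equation}
The left side has as many zeros as poles in $\frac12+\mathbb Z$. The right side has a zero there and no pole. Hence $\beta\not\equiv0$.

For $y>1$ the Frobenius expansion at infinity reads $\beta=\sum_\alpha y^{-\alpha}p_\alpha(\ln y)$. The $p_\alpha$ are polynomials, and the exponents lie in $\{\frac{\sigma+1}2,\frac{\sigma+2}2,\frac12\}+\mathbb N_0$, so they are all positive. This series cannot terminate. Indeed, for a largest $\alpha$ with $p_\alpha\ne0$, equation \eqref{ode} would require $\theta^3(y^{-\alpha}p_\alpha)=0$, which is impossible for $\alpha\ne0$.

Suppose now that $\sum_{k=1}^Nd_k\,\beta(y/k^2)=0$ for $y>N^2$. The highest power of $\ln y$ multiplying $y^{-\alpha}$ gives $\sum_kd_kk^{2\alpha}=0$ for arbitrarily large $\alpha$, and so all $d_k$ vanish. We can therefore choose $y_1,\dots,y_N>N^2$ with $\det[\beta(y_l/k^2)]\ne0$. By \eqref{limit} this determinant is the limit of $\det[B_{kj}(j^2\pi^2y_l)/\nu_{kj}]$ as $j\to\infty$, which proves the claim.

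\emph{(iii) Exclusion of algebraic differential equations.} Suppose that $Q(z,\cK_\sigma,\dots,\cK_\sigma^{(N-1)})=0$ for a non-zero polynomial $Q$. Let $d\ge1$ be its degree in the last $N$ arguments, and let $Q_d$ be its homogeneous part of that degree. By (ii) there are $d$ disjoint groups of $N$ indices such that the $B_j$ within each group are linearly independent. These functions are analytic, so none of the $d$ Wronskians vanishes identically.

Choose a real $z_*$, different from every $z_j$ and larger than those involved, at which all $d$ Wronskians are non-zero and $Q_d(z_*,\cdot)\not\equiv0$. Let $\mathbf k$ and $\mathbf b_j$ be the vectors of derivatives of orders $0,\dots,N-1$ of $\cK^\emptyset$ and $B_j$ at $z_*$. The differential equation persists under analytic continuation, so it holds for every branch \eqref{branches}. Picking one index $j_1,\dots,j_d$ from each group, we obtain
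\begin{equation}
0=\sum_{S\subseteq\{j_1,\dots,j_d\}}(-1)^{d-|S|}\,Q\Big(z_*,\mathbf k+\sum_{j\in S}\mathbf b_j\Big)=d!\ \hat Q(\mathbf b_{j_1},\dots,\mathbf b_{j_d}).
\end{equation}
Here $\hat Q$ is the symmetric multilinear form associated with $Q_d(z_*,\cdot)$, and the second equality is the polarisation identity. The vectors $\mathbf b_j$ of each group form a basis of $\mathbb C^N$. Hence $\hat Q=0$, which contradicts the choice of $z_*$.

\emph{(iv) The form of the multipole spectra.} We show that each $h_n$, with $\tilde g_n$ replaced by $\tilde g_n/\sqrt\ep$, can be written as
\begin{equation}
\label{form}
h_n=\sum_{k=0}^{I}\Big(\frac n2\Big)^{2(k-k_0)}\mathcal L_kY_n,
\end{equation}
and that infinitely many $h_n$ are non-zero. Here $k_0$ is an integer, and the $\mathcal L_k$ are linear differential operators, independent of $n$, with coefficients rational in $e$. For $g_n$ and $\tilde g_n$ both statements follow from \eqref{gfromY} and its leading term at $z=0$.

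In terms of the eccentric anomaly $\xi$, the relative position is $a(\cos\xi-e,\sqrt\ep\sin\xi,0)$ and the mean anomaly is $\xi-e\sin\xi$. A Newtonian mass multipole is a trace-free product of position vectors. In a current multipole one factor is replaced by the constant angular momentum, which is proportional to $\sqrt\ep$. Up to a constant and a power of $\sqrt\ep$, each Cartesian component is thus a cosine polynomial or a sine polynomial in $\xi$, with coefficients polynomial in $e$. The same holds after multiplication by the Jacobian $1-e\cos\xi$.

By Bessel's integral, the $n$-th Fourier coefficient of a component is a combination either of the sums or of the differences $J_{n-k}(ne)\pm J_{n+k}(ne)$. The recurrences
\begin{equation}
J_{n\pm1}=\frac Je\mp J',\qquad J_{n\pm(k+1)}=\frac2e\Big(1\pm\frac kn\Big)J_{n\pm k}-J_{n\pm(k-1)}
\end{equation}
give $J_{n\pm k}=\alpha_k(\pm1/n)\,J\pm\beta_k(\pm1/n)\,J'$, where $\alpha_k$ and $\beta_k$ are polynomials with coefficients rational in $e$. The squared modulus of a Fourier coefficient is therefore a combination of $J^2$, $nJJ'$ and $n^2J'^2$ in which only even powers of $n$ occur. The spectrum is $n^{2\ell+2}$ times a sum of such squares, and \eqref{bilinear} gives the form \eqref{form}.

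If only finitely many $h_n$ were non-zero, a non-constant trigonometric polynomial in $\xi$ would equal one in $\xi-e\sin\xi$. For $e>0$ this is impossible, because the latter grows doubly exponentially along the imaginary axis.

\emph{(v) Transfer to the fluxes.} Call $(f_0,\dots,f_I)$ a chain if $D^3f_k=4Tf_{k+1}$ for $k<I$, that is,
\begin{equation}
Df_{k+1}=\frac{D^3f_k+2zf_{k+1}}{4\ep}.
\end{equation}
By induction on $k$, every derivative of $f_k$ is a linear combination of $f_1,\dots,f_k$ and of $f_0$ and its derivatives. The coefficients are rational in $e$ and do not depend on the chain. We can therefore eliminate $f_1,\dots,f_I$ from the $I+1$ expressions $D^l\sum_k\mathcal L_kf_k$ with $0\le l\le I$. This yields linear differential operators $U\ne0$ and $V$, with rational coefficients, such that
\begin{equation}
\label{UV}
U\sum_k\mathcal L_kf_k=Vf_0
\end{equation}
for every chain.

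First take $f_k=(n/2)^{2(k-k_0)}Y_n$. If $V$ were zero, every $h_n$ would lie in the finite-dimensional kernel of $U$. However, $h_n=\mathcal O(e^{2n-\rm const})$ as $e\to0$, so the infinitely many non-zero $h_n$ span a space of infinite dimension. Hence $V\ne0$.

Now take $f_k=\cK_{s+2(k-k_0)}$. Equation \eqref{UV} becomes $UF=V\cK_{s-2k_0}$, with both operators non-zero. Thus $F$ is differentially algebraic if and only if $\cK_{s-2k_0}$ is. By steps (i)--(iii) this happens exactly when $r=0$ and $s$ is an even integer, which completes the proof.
\end{appendix}

\end{document}
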